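\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\di}{\mathrm{d}}

\begin{document}

\title[A short proof of the distinguishability bounds for EIT]{A short proof of the optimal depth-dependent distinguishability bounds for electrical impedance tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The deeper an inclusion lies, the harder it is to detect by electrical impedance tomography. For a perfectly conducting ball inside the unit ball of $\R^d$, $d\geq 2$, Garde and Hyv\"onen quantified this effect by optimal two-sided bounds on the change in the Dirichlet-to-Neumann map. This paper gives a short proof of their theorem, including its radius-dependent upper bound and both optimality statements. The proof combines the maximum principle with two explicit potentials, and it needs neither a transformation law for the Dirichlet-to-Neumann map nor a spectral decomposition. It also sharpens the lower bound.
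\end{abstract}

\maketitle

{\narrower\noindent Keywords: electrical impedance tomography, distinguishability, depth dependence, maximum principle, Schur test.\par}
\smallskip
{\narrower\noindent 2020 Mathematics Subject Classification: 35B50, 35R30, 47A30.\par}

\section{Introduction}

In \emph{electrical impedance tomography} (EIT), a conductivity is to be recovered from boundary measurements of voltage and current. In general the recovery is only logarithmically stable \cite{Alessandrini1988,Mandache2001}, and deep features are the hardest to see. One way to measure this is the \emph{distinguishability} of an inclusion, that is, the size of the change it causes in the measurements \cite{Cheney1992,Isaacson1986}. In the plane, its dependence on depth was studied by means of M\"obius transformations by Garde and Knudsen \cite{GK} and, in a different norm, by Alessandrini and Scapin \cite{AS}. Garde and Hyv\"onen \cite{GH} then obtained optimal bounds for perfectly conducting balls in every dimension. The purpose of this paper is to give a simpler proof of their theorem.

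The argument in \cite{GH}, which is the only earlier one known to us, conjugates the nonconcentric problem to a concentric one by a Kelvin transformation. It then works with the full spherical harmonic decomposition of the concentric problem. Our main tool is instead the maximum principle, which shows that the change in the \emph{Dirichlet-to-Neumann} (DN) map sends nonnegative functions to nonnegative functions. Such an operator is controlled by its action on very few functions, and here two are enough.

Let $\B$ be the open unit ball of $\R^d$, $d\geq 2$. For $a\in\B\setminus\{0\}$, put $\rho:=\abs{a}$ and $\hat a:=a/\rho^2$, and consider the inversion
\begin{equation}\label{eq:inversion}
I_a(x):=\hat a+(\rho^{-2}-1)\frac{x-\hat a}{\abs{x-\hat a}^2}.
\end{equation}
It maps $B(0,r)$, $0<r<1$, onto a ball $B(C,R)\subset\B$, which approaches $\partial\B$ as $\rho\to1^-$. We write $\Lambda_{0,r}$ and $\Lambda_{C,R}$ for the DN maps of $\B$ with a grounded perfect conductor in the respective ball, and $\Lambda_1$ for the DN map without an inclusion. The main result of \cite{GH}, Theorem~4.4 there, states that
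\begin{equation}\label{eq:intro}
\frac{1-\rho}{1+\rho}\leq\frac{\norm{\Lambda_{0,r}-\Lambda_1}}{\norm{\Lambda_{C,R}-\Lambda_1}}\leq\left[\frac{(1-\rho^2)^2d}{(1+\rho^2)^2d+4\rho^2q(q+2)}\right]^{1/2}\leq\frac{1-\rho^2}{1+\rho^2},
\end{equation}
and that the two outer expressions are the infimum and the supremum of the ratio over $r\in(0,1)$. The norms are operator norms on $L^2(\partial\B)$, and $q=\lambda_1/\lambda_0$, where $\lambda_0$ and $\lambda_1$ are the eigenvalues of $\Lambda_{0,r}-\Lambda_1$ on constant and on linear functions. We prove all of this in Theorem~\ref{thm:main}, without using any result of \cite{GH}.

The idea is as follows. Let $p$ be the Poisson kernel of $\B$ at the point $a$. The two explicit potentials give
\[
(\Lambda_{C,R}-\Lambda_1)p=Vp
\]
with an elementary function $V$. By Schur's test, the norm of $\Lambda_{C,R}-\Lambda_1$ is at most $\max V$, and trivially it is at least $\norm{Vp}/\norm{p}$. These two estimates imply \eqref{eq:intro}, and they coincide in the limit $r\to0^+$. The opposite limit follows by truncating one of the explicit boundary values at zero.

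The ingredients have the following origins. The potentials come from Kelvin's method of images \cite{Kelvin}. The identities they yield are special cases of formulas in \cite{GH}, and the estimate by $\norm{Vp}/\norm{p}$ is the test function computation of \cite{GH} in other variables; see Appendix~\ref{sec:app}. Schur's test is classical \cite{HS,Schur}, and the truncation step is in the spirit of Korovkin's theorem on positive operators \cite{Korovkin}. Order properties of DN maps are also well known, see, e.g., \cite{tEO}, and the quadratic form of our difference operator is described as a capacity in \cite{GW}. Our contribution is to observe that pointwise positivity can replace both the conjugation and the spectral analysis in the proof of \eqref{eq:intro}.

Section~\ref{sec:images} constructs the explicit potentials. Section~\ref{sec:EIT} proves positivity (Lemma~\ref{lemma:positive}) and evaluates the difference of the DN maps on two functions (Proposition~\ref{prop:two}). The bounds and their optimality are deduced in Section~\ref{sec:bounds}. Appendix~\ref{sec:app}, on which no proof depends, compares the argument with that of \cite{GH}.

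\subsection{Notational remarks}

The symbol $\norm{\,\cdot\,}$ stands for the norm of $L^2(\partial\B)$ and for the associated operator norm. All functions are real-valued. Since the operators are real, complex scalars would give the same operator norms. We write $\di S$ for the surface measure on $\partial\B$, $\partial_\nu$ for the outward normal derivative there, and $y_+:=\max\{y,0\}$. Results of \cite{GH} are numbered as in its arXiv version.

\section{Image charges in the unit ball}\label{sec:images}

Let $a=\rho e$ with $\abs{e}=1$ and $0\leq\rho<1$. We allow $\rho=0$ in order to treat the concentric inclusion at the same time. Put
\[
m(x):=(1-2a\cdot x+\rho^2\abs{x}^2)^{1/2},\qquad g(x):=\frac{(1-\rho^2)^{1/2}}{m(x)},\qquad s(x):=\frac{\abs{x-a}}{m(x)}.
\]
If $a=0$, then $m=1$. Otherwise $m(x)=\rho\abs{x-\hat a}$, which vanishes only at $\hat a\notin\overline{\B}$. Expanding the squares gives
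\begin{equation}\label{eq:s}
1-s^2=g^2\,(1-\abs{x}^2).
\end{equation}
Hence $s<1$ precisely in $\B$, and differentiation of \eqref{eq:s} shows that
\begin{equation}\label{eq:normal}
s=1\quad\text{and}\quad\partial_\nu s=g^2\qquad\text{on }\partial\B.
\end{equation}

For $r\in(0,1)$, let $D:=\{s<r\}$. Completing the square in $\abs{x-a}^2<r^2m(x)^2$ shows that
\[
D=B(C,R),\qquad C=\frac{1-r^2}{1-\rho^2r^2}\,a,\qquad R=\frac{r(1-\rho^2)}{1-\rho^2r^2}.
\]
We have $a\in D$, $\partial D=\{s=r\}$, and $\overline{D}\subset\B$. For $a=0$ this ball is $B(0,r)$. For $a\neq0$ it is $I_a(B(0,r))$. Indeed, $I_a$ is an involution, and $\abs{I_a}=s$ by \eqref{eq:s}, because $I_a(x)=\hat a+g^2(x-\hat a)$ yields
\[
\abs{I_a(x)}^2=1+g^2\big(\abs{x-\hat a}^2+2\hat a\cdot(x-\hat a)+\abs{\hat a}^2-1\big)=1+g^2(\abs{x}^2-1).
\]

Next, we introduce the constants
\[
c:=\frac{1+\rho^2}{1-\rho^2},\qquad\beta:=\frac{2\rho}{1-\rho^2},\qquad\text{so that}\qquad c^2-\beta^2=1,\qquad c+\beta=\frac{1+\rho}{1-\rho},
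\]
and the functions
\[
\ell(x):=c\,e\cdot x-\tfrac{\beta}{2}(1+\abs{x}^2),\qquad U_0:=g^{d-2},\qquad U_1:=\ell g^d,\qquad\psi_n(y):=\int_y^1\eta^{1-d-2n}\,\di\eta.
\]

\begin{lemma}\label{lemma:harmonic}
For $n\in\{0,1\}$, the function $U_n$ is harmonic near $\overline{\B}$, and $U_n\psi_n(s)$ is harmonic near $\overline{\B}\setminus\{a\}$.
\end{lemma}

\begin{proof}
If $(d,n)=(2,0)$, then $U_0=1$ and $\psi_0(s)=\log m-\log\abs{x-a}$, so the claim is clear. In all other cases $\psi_n(s)$ is a multiple of $s^{2-d-2n}-1$, and it suffices to consider $U_n$ and $U_ns^{2-d-2n}$.

For $a=0$, these are the harmonic functions $1$, $e\cdot x$, $\abs{x}^{2-d}$, and $(e\cdot x)\abs{x}^{-d}$. For $a\neq0$, note that $g$ is a multiple of $\abs{x-\hat a}^{-1}$, that $g/s$ is a multiple of $\abs{x-a}^{-1}$, and that $\ell=-\frac{\beta}{2}(x-a)\cdot(x-\hat a)$. Each function in question is therefore a multiple of $\abs{x-z}^{2-d}$ or of
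\[
\frac{(x-z)\cdot(x-z')}{\abs{x-z}^d}=\abs{x-z}^{2-d}+\frac{(z-z')\cdot(x-z)}{\abs{x-z}^d},
\]
where $\{z,z'\}=\{a,\hat a\}$. Both terms on the right are harmonic away from $z$.
\end{proof}

On $\partial\B$ we abbreviate $t:=e\cdot x$. There $g^{-2}=c-\beta t$ and $\ell=ct-\beta$. Thus
\begin{equation}\label{eq:tau}
U_1=\tau g^{d-2}\quad\text{and}\quad g^2=c+\beta\tau\quad\text{on }\partial\B,\qquad\text{where}\quad\tau:=\frac{ct-\beta}{c-\beta t}.
\end{equation}

\begin{lemma}\label{lemma:subst}
The range of $\tau$ is $[-1,1]$, and for every continuous function $F$ on this interval,
\[
\int_{\partial\B}F(\tau)\,g^{2d-2}\,\di S=\int_{\partial\B}F(t)\,\di S.
\]
\end{lemma}

\begin{proof}
From $c^2-\beta^2=1$ we get $\di\tau/\di t=g^4$ and $1-\tau^2=g^4(1-t^2)$. So $t\mapsto\tau$ is an increasing bijection of $[-1,1]$, and
\[
g^{2d-2}(1-t^2)^{(d-3)/2}\,\di t=(1-\tau^2)^{(d-3)/2}\,\di\tau.
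\]
This proves the claim, since for functions of $t$ the measure $\di S$ reduces to a constant multiple of $(1-t^2)^{(d-3)/2}\,\di t$.
\end{proof}

\section{Application to electrical impedance tomography}\label{sec:EIT}

Given $f\in C^\infty(\partial\B)$, let $U$ be its harmonic extension to $\B$. Let $u$ be the harmonic function in $\B\setminus\overline{D}$ with $u=f$ on $\partial\B$ and $u=0$ on $\partial D$. Both are smooth up to the boundary, and the DN maps are defined by $\Lambda_1f:=\partial_\nu U$ and $\Lambda_{C,R}f:=\partial_\nu u$. Put
\[
A:=\Lambda_{C,R}-\Lambda_1.
\]
Then $Af=-\partial_\nu v$, where $v:=U-u$ is the unique solution of
\begin{equation}\label{eq:v}
\Delta v=0\ \text{ in }\B\setminus\overline{D},\qquad v=U\ \text{ on }\partial D,\qquad v=0\ \text{ on }\partial\B.
\end{equation}
The distinguishability of $D$ is the norm of the continuous extension of $A$ to $L^2(\partial\B)$. Its existence will come out of the proof. We call an operator \emph{positivity preserving} if it maps nonnegative functions to nonnegative functions.

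\begin{lemma}\label{lemma:positive}
On $C^\infty(\partial\B)$, the operator $A$ is positivity preserving and symmetric in the $L^2(\partial\B)$-inner product.
\end{lemma}

\begin{proof}
If $f\geq0$, the maximum principle gives first $U\geq0$ and then $v\geq0$. As $v$ vanishes on $\partial\B$, it follows that $Af=-\partial_\nu v\geq0$. Both $\Lambda_1$ and $\Lambda_{C,R}$ are symmetric by Green's identity; the sphere $\partial D$ contributes nothing because the solutions vanish on it.
\end{proof}

For $n\in\{0,1\}$, define $\lambda_n:=1/\psi_n(r)$. Explicitly, $\lambda_n=(2n+d-2)/(r^{2-d-2n}-1)$, except that $\lambda_0=-1/\log r$ when $d=2$. Put $q:=\lambda_1/\lambda_0=\psi_0(r)/\psi_1(r)$. Comparing the two integrands gives $r^2\leq q\leq1$. Moreover, $\psi_0(r)\leq r^{2-d}\abs{\log r}$, so that $q\leq d\,r^2\abs{\log r}/(1-r^d)$. In particular,
\begin{equation}\label{eq:q}
0<q\leq1,\qquad\lim_{r\to0^+}q=0,\qquad\lim_{r\to1^-}q=1.
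\end{equation}

\begin{proposition}\label{prop:two}
For all $\alpha_0,\alpha_1\in\R$,
\begin{equation}\label{eq:two}
A\big((\alpha_0+\alpha_1\tau)\,g^{d-2}\big)=\lambda_0\,(\alpha_0+q\alpha_1\tau)\,g^d.
\end{equation}
\end{proposition}

\begin{proof}
Let $f=U_n|_{\partial\B}$ with $n\in\{0,1\}$. By Lemma~\ref{lemma:harmonic}, $U=U_n$, and \eqref{eq:v} is solved by $v=U_n\psi_n(s)/\psi_n(r)$. Since $\psi_n(1)=0$ and $\psi_n'(1)=-1$, we obtain from \eqref{eq:normal} that $Af=-\partial_\nu v=\lambda_ng^2f$. Now use \eqref{eq:tau} and linearity.
\end{proof}

For $a=0$ we have $g=1$ and $\tau=e\cdot x$, with $e$ an arbitrary unit vector. Hence $\lambda_0$ and $\lambda_1$ are indeed the eigenvalues of $\Lambda_{0,r}-\Lambda_1$ on constant and on linear functions.

\section{Depth-dependent norm bounds}\label{sec:bounds}

We first recall Schur's test, with a proof that does not refer to an integral kernel.

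\begin{lemma}\label{lemma:schur}
Let $T$ be a symmetric and positivity preserving linear operator on $C^\infty(\partial\B)$. Suppose that $Tp\leq Kp$ for a smooth function $p>0$ and a constant $K>0$. Then $T$ extends to a positivity preserving operator on $L^2(\partial\B)$ with $\norm{T}\leq K$.
\end{lemma}

\begin{proof}
For smooth $f$ and every $\xi\in\R$,
\[
0\leq T\big((f-\xi p)^2/p\big)\leq T(f^2/p)-2\xi\,Tf+\xi^2Kp.
\]
Taking the discriminant at each point gives $(Tf)^2\leq Kp\,T(f^2/p)$. By symmetry,
\[
\norm{Tf}^2\leq K\int_{\partial\B}(Tp)\,\frac{f^2}{p}\,\di S\leq K^2\norm{f}^2.
\]
The extension preserves positivity because every nonnegative function in $L^2(\partial\B)$ is a limit of smooth nonnegative functions.
\end{proof}

We can now prove the theorem of Garde and Hyv\"onen. The second expression in \eqref{eq:main} is an addition to their statement.

\begin{theorem}\label{thm:main}
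Let $d\geq2$, $a\in\B\setminus\{0\}$, $\rho=\abs{a}$, $r\in(0,1)$, and $B(C,R)=I_a(B(0,r))$. With $q=\lambda_1/\lambda_0$, the ratio $Q(r):=\norm{\Lambda_{0,r}-\Lambda_1}/\norm{\Lambda_{C,R}-\Lambda_1}$ satisfies
\begin{equation}\label{eq:main}
\frac{1-\rho}{1+\rho}\leq\frac{1-\rho^2}{1+\rho^2+2\rho q}\leq Q(r)\leq\left[\frac{(1-\rho^2)^2d}{(1+\rho^2)^2d+4\rho^2q(q+2)}\right]^{1/2}\leq\frac{1-\rho^2}{1+\rho^2}.
\end{equation}
The outer bounds are optimal: for each fixed $a$,
\begin{equation}\label{eq:optimal}
\inf_{r\in(0,1)}Q(r)=\lim_{r\to1^-}Q(r)=\frac{1-\rho}{1+\rho},\qquad\sup_{r\in(0,1)}Q(r)=\lim_{r\to0^+}Q(r)=\frac{1-\rho^2}{1+\rho^2}.
\end{equation}
\end{theorem}

\begin{proof}
For the moment, allow $a=0$ as well. Let $p:=g^d=(c+\beta\tau)g^{d-2}$ on $\partial\B$. By \eqref{eq:two},
\begin{equation}\label{eq:key}
Ap=\lambda_0(c+q\beta\tau)\,p.
\end{equation}
Since $\tau\leq1$, Lemmas~\ref{lemma:positive} and~\ref{lemma:schur} give $\norm{A}\leq\lambda_0(c+q\beta)$. On the other hand, $p^2=(c+\beta\tau)g^{2d-2}$, so \eqref{eq:key} and Lemma~\ref{lemma:subst} yield
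\[
\frac{\norm{Ap}^2}{\lambda_0^2\norm{p}^2}=\frac{\int_{\partial\B}(c+q\beta t)^2(c+\beta t)\,\di S}{\int_{\partial\B}(c+\beta t)\,\di S}=c^2+\frac{\beta^2q(q+2)}{d}.
\]
Here we used that odd powers of $t$ have mean zero, and that $t^2$ has mean $1/d$ because $\sum_jx_j^2=1$. Altogether,
\begin{equation}\label{eq:sandwich}
\Big(c^2+\frac{\beta^2q(q+2)}{d}\Big)^{1/2}\leq\frac{\norm{A}}{\lambda_0}\leq c+q\beta.
\end{equation}
For $a=0$ both sides equal $1$, which shows that $\norm{\Lambda_{0,r}-\Lambda_1}=\lambda_0$. For $a\neq0$, the middle term is therefore $1/Q(r)$. Inserting the values of $c$ and $\beta$ and using $0<q\leq1$, we arrive at \eqref{eq:main}.

As $r\to0^+$, we have $q\to0$ by \eqref{eq:q}, and both sides of \eqref{eq:sandwich} tend to $c$. This proves the second half of \eqref{eq:optimal}.

For the first half, fix $\theta\in(0,1)$ and let $f:=(\tau-\theta)_+\,g^{d-2}$. This function is nonzero and does not depend on $r$. Since $f\geq0$ and $f\geq(\tau-\theta)g^{d-2}$, positivity and \eqref{eq:two} give
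\[
Af\geq\lambda_0\,(q\tau-\theta)_+\,g^d\geq\lambda_0\,(c+\beta\theta)\,(q\tau-\theta)_+\,g^{d-2}.
\]
The last step holds because $g^2=c+\beta\tau\geq c+\beta\theta$ wherever $q\tau>\theta$. As $r\to1^-$, we have $q\to1$, so $(q\tau-\theta)_+\,g^{d-2}\to f$ uniformly. Hence
\[
\liminf_{r\to1^-}\frac{1}{Q(r)}\geq\liminf_{r\to1^-}\frac{\norm{Af}}{\lambda_0\norm{f}}\geq c+\beta\theta.
\]
Letting $\theta\to1^-$ and recalling that $1/Q(r)\leq c+\beta=(1+\rho)/(1-\rho)$ completes the proof.
\end{proof}

\begin{remark}
The grounding of the inclusion is essential to the method. For an inclusion of finite conductivity, as in \cite{GK}, the difference of the DN maps annihilates constants. It can then be positivity preserving only if it vanishes.
\end{remark}

\appendix
\section{Comparison with the proof by Kelvin transformations}\label{sec:app}

For $a\neq0$, our function $g$ is the function $g_a$ of \cite{GH}, and the Kelvin transformation used there is $K_af=g^{d-2}\,(f\circ I_a)$. A central step of that paper is the conjugation formula
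\begin{equation}\label{eq:conjugation}
\Lambda_{C,R}-\Lambda_1=g^2K_a(\Lambda_{0,r}-\Lambda_1)K_a,
\end{equation}
see \cite[Theorem~3.2]{GH}. Its proof studies $K_a$ on Sobolev spaces and follows a Robin term that appears in the transformed normal derivative. In our notation, $U_0=K_a1$ and $U_1=-K_a(e\cdot x)$. Thus Proposition~\ref{prop:two} is what \eqref{eq:conjugation} says about these two functions, and Lemma~\ref{lemma:subst} is the change of variables by $I_a$ for functions of $t$ alone. The test function $g^{-1}$ of \cite{GH} corresponds to $gK_a(g^{-1})=g^d=p$. Since $m(x)=\abs{x-a}$ on $\partial\B$, this is a constant multiple of the Poisson kernel at $a$.

With \eqref{eq:conjugation} in hand, \cite{GH} determines all eigenvalues $\lambda_n$, $n\geq0$, of the concentric problem, proves that they decrease in $n$, and passes to weighted $L^2$-norms. Optimality is then obtained from the monotonicity of every $\lambda_n/\lambda_0$ in $r$ and from two limits of operators, one in norm and one in the strong topology. None of these steps occurs above. The boundedness of $A$, the norm of the concentric operator, all inequalities, and the limit $r\to0^+$ follow from the single identity \eqref{eq:key}, and the limit $r\to1^-$ takes one more use of positivity. In return, our argument does not give \eqref{eq:conjugation} or the diagonalization in \cite[Appendix~B]{GH}, which are of independent interest.

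\end{document}
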